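\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{Fact}[theo]{Fact}
\newtheorem{Ass}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\setlist[enumerate]{label=(\roman*)}
\newcommand{\Pb}{\mathbf P}
\newcommand{\Eb}{\mathbf E}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\T}{\mathbb T}
\newcommand{\En}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm i}
\newcommand{\un}{\mathbf 1}

\title{The Einstein relation and its breakdown for a randomly biased walk on a Galton--Watson tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
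We apply a constant force $\eps>0$ to a critical randomly biased walk on a supercritical Galton--Watson tree, and find an equivalent of its speed as $\eps\to0$ in each of the five critical regimes. In the diffusive regime, we prove the Einstein relation predicted by Ben Arous, Hu, Olla and Zeitouni. In the two sub-diffusive regimes, the speed is of order $\eps/\log(1/\eps)$ or $\eps^{1/(\kappa-1)}$, with an explicit constant which also governs the return times of the unperturbed walk. In the two slow regimes, the speed is equivalent to $C\eps^{-1/2}e^{-c/\sqrt\eps}$ or to $C\eps^{-3/2}e^{-c/\sqrt\eps}$, with explicit $c$. We also obtain the scaling limit of the escape probability in all five cases.

\medskip
\noindent\textbf{MSC2020:} 60K37, 60J80, 82C41.\\
\textbf{Keywords:} randomly biased random walks, Galton--Watson trees, speed, Einstein relation, effective conductance.
\end{abstract}

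\section{Introduction}

\subsection{Random walk on a Galton--Watson marked tree with a constant force}

Under a probability $\Pb$, let $(N,A_1,\dots,A_N)$ be a random vector with $N\in\{0,1,\dots\}$, $1<\Eb[N]<\infty$ and $A_i>0$. No independence between its coordinates is required. Starting from a root $\varnothing$, we build a tree $\T$ by giving each vertex $x$ children $x^1,\dots,x^{N(x)}$ with marks $A_{x^1},\dots,A_{x^{N(x)}}$, according to an independent copy of this vector. The marked tree is the environment $\En$, and $q<1$ is the probability that it is finite. We write $|x|$ for the generation of $x$, $x_j$ for its ancestor in generation $j$ and $x^*$ for its parent. The root receives an extra parent $\varnothing^*$. The potential is $V(x):=-\sum_{j=1}^{|x|}\log A_{x_j}$.

A force $\eps\ge0$ replaces $V(x)$ by $V(x)-\eps|x|$. Under the quenched law $\P^{\En}_\eps$, the walk $(X_n)$ starts from $\varnothing$, is reflected at $\varnothing^*$, and has transition probabilities
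\[
p(x,x^*)=\frac1{1+e^\eps\sum_jA_{x^j}},\qquad p(x,x^i)=\frac{e^\eps A_{x^i}}{1+e^\eps\sum_jA_{x^j}}.
\]
The annealed law is $\P_\eps(\cdot):=\Eb[\P^{\En}_\eps(\cdot)]$. Let
\[
\psi(t):=\log\Eb\Big[\sum_{i=1}^NA_i^t\Big],\qquad \Lambda:=\sum_{i=1}^NA_i .
\]
By the criterion of R.~Lyons and R.~Pemantle \cite{LP} (see G.~Faraud \cite{Far} for this setting), the walk is transient on almost every infinite tree if $\min_{t\in[0,1]}(\psi(t)+\eps t)>0$, and is recurrent otherwise. The environment is therefore critical when $\min_{[0,1]}\psi=0$.

The critical walk without force has been studied in detail. If $\psi'(1)<0$, its behaviour depends on
\[
\kappa:=\inf\{t>1:\psi(t)\ge0\}\in(1,\infty].
\]
It is diffusive for $\kappa>2$ \cite{Far,AdR} and sub-diffusive for $\kappa\le2$ \cite{HS,dR}. Its return times were estimated by Y.~Hu \cite{Hu}, and A.~Kagan \cite{Kag} obtained their stable scaling limits. If $\psi'(1)\ge0$, the walk is slow: its maximal displacement at time $n$ is of order $(\log n)^3$ \cite{FHS}.

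Any positive force makes a critical walk transient, and $|X_n|/n$ then converges on non-extinction to a constant $v(\eps)$. The Einstein relation states that $v'(0)$ is half the diffusivity of the unperturbed walk. G.~Ben Arous, Y.~Hu, S.~Olla and O.~Zeitouni \cite{BHOZ} proved it for constant marks, on trees without leaves whose offspring law has exponential moments. They predicted that it extends to random marks in the diffusive regime \cite[Remark~1.3]{BHOZ}. P.~Maillard and O.~Zeitouni \cite{MZ} proved an Einstein relation for a Metropolis chain on a disordered tree. Formulas for the speed are known for constant marks \cite{Aid14} and Dirichlet marks \cite{QX}, and E.~A\"id\'ekon \cite{Aid08} gave a criterion for its positivity. Here we determine how $v(\eps)$ vanishes, whether or not the critical walk is diffusive.

\subsection{Main results}

\begin{Ass}\label{A1}
$\psi$ is finite on $[0,1+\delta]$ for some $\delta>0$, and $\min_{[0,1]}\psi=0$.
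\end{Ass}

\noindent Let $\theta$ be the zero of $\psi$ in $(0,1]$. Thus $\theta=1$ if $\psi'(1)\le0$, and $\theta<1$ if $\psi'(1)>0$. When $\psi'(1)\ge0$ we have $\psi'(\theta)=0$, and we set $\sigma^2:=\psi''(\theta)>0$.

\begin{Ass}\label{A2}
There is no $d>0$ such that, almost surely, all the $\log A_i$ belong to $d\mathbb Z$. This is not required when $\psi'(1)<0$ and $\kappa>2$.
\end{Ass}

\begin{Ass}\label{A3}
\[
\begin{cases}
\Eb[\Lambda^2]<\infty&\text{if }\psi'(1)<0,\ \kappa>2,\\
\psi(\kappa)=0\ \text{ and }\ \Eb[\Lambda^\kappa]+\Eb[\sum_iA_i^\kappa\log^+A_i]<\infty&\text{if }\psi'(1)<0,\ \kappa\le2,\\
\Eb[N^2+\Lambda^2]<\infty&\text{if }\psi'(1)\ge0.
\end{cases}
\]
\end{Ass}

\noindent When $\psi'(1)<0$, these are the moment conditions of \cite{Hu}. In this case, let $W$ be the limit of the additive martingale $\sum_{|x|=k}e^{-V(x)}$, and let $W_i$ be its analogue for the $i$-th child of the root. Let $\hat A,\hat A_1,\hat A_2,\dots$ be i.i.d.\ with $\Eb[f(\hat A)]=\Eb[\sum_iA_if(A_i)]$, and put $\Pi:=1+\sum_{k\ge1}\hat A_1\cdots\hat A_k$. With $c_1:=\Eb[\sum_{i\ne j}A_iA_j]$, define
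\[
\mathfrak c:=\begin{cases}
c_1/(1-e^{\psi(2)})=\Eb[W^2]&\text{if }\kappa>2,\\[1mm]
c_1/\psi'(2)&\text{if }\kappa=2,\\[1mm]
\dfrac{\pi\,\Eb[\Pi^{\kappa-1}-(\Pi-1)^{\kappa-1}]}{\psi'(\kappa)\sin(\pi(\kappa-1))}\;\Eb\Big[W^\kappa-\sum_i(A_iW_i)^\kappa\Big]&\text{if }\kappa<2.
\end{cases}
\]
The proof will show that $\mathfrak c\in(0,\infty)$. Finally, in all cases, let $\gamma:=\Eb[q^{N-1}\Lambda;\,N\ge1]$, with $0^0=1$. The inequality $\gamma<1$ is automatic if $\psi'(1)\le0$, and also if $N\ge2$ almost surely.

\begin{theo}\label{Th1}
Under Assumptions \ref{A1}, \ref{A2} and \ref{A3}, the following hold as $\eps\downarrow0$:
\begin{enumerate}
\item if $\psi'(1)<0$ and $\kappa>2$,
\[v(\eps)\sim\frac{\eps}{2\mathfrak c};\]
\item if $\psi'(1)<0$ and $\kappa=2$,
\[v(\eps)\sim\frac{\eps}{2\mathfrak c\log(1/\eps)};\]
\item if $\psi'(1)<0$ and $\kappa\in(1,2)$,
\[v(\eps)\sim\frac12\Big(\frac\eps{\mathfrak c}\Big)^{1/(\kappa-1)};\]
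\item if $\psi'(1)=0$, there is $C_1\in(0,\infty)$ such that
\[v(\eps)\sim C_1\,\eps^{-1/2}\exp\Big(-\frac{\pi\sigma}{\sqrt{8\eps}}\Big);\]
\item if $\psi'(1)>0$ and $\gamma<1$, there is $C_2\in(0,\infty)$ such that
\[v(\eps)\sim C_2\,\eps^{-3/2}\exp\Big(-\frac{\pi\sigma}{\sqrt{2\theta\eps}}\Big).\]
\end{enumerate}
\end{theo}

\noindent For $\kappa>2$, the rescaled height of the unperturbed walk converges to a reflected Brownian motion with diffusivity $1/\Eb[W^2]$ \cite{AdR}. Hence (i) is the Einstein relation predicted in \cite{BHOZ}. It allows leaves and needs only a second moment.

\begin{remark}[On the condition $\gamma<1$]\label{RemGamma}
If $q>0$ and $\gamma\ge1$, then $v(\eps)=0$ for every $\eps>0$, as we show after Lemma~\ref{Speed}. On trees with leaves, the condition in (v) is therefore necessary. We do not treat the speed in the remaining case, where $\psi'(1)>0$, $q=0$ and $\Eb[A_1;N=1]\ge1$.
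\end{remark}

Let $T$ be the hitting time of $\varnothing^*$. The escape probability $\beta_\eps:=\P^{\En}_\eps(T=\infty)$ is also the effective conductance from $\varnothing^*$ to infinity. Its limits are solutions of
\begin{equation}\label{FP}
Z\overset{\rm law}=\sum_{i=1}^NA_iZ_i,
\end{equation}
where the $Z_i$ are independent copies of $Z\ge0$, independent of the marks. When $\psi'(1)=0$, let $D_\infty$ be the limit of the derivative martingale $\sum_{|x|=k}V(x)e^{-V(x)}$.

\begin{theo}\label{Th2}
Under Assumptions \ref{A1}, \ref{A2} and \ref{A3}, there are $C_3,C_4\in(0,\infty)$ such that, as $\eps\downarrow0$:
\begin{enumerate}
\item if $\psi'(1)<0$, then $\beta_\eps/\Eb[\beta_\eps]\to W$ in $L^1(\Pb)$, and $v(\eps)\sim\frac12\Eb[\beta_\eps]$;
\item if $\psi'(1)=0$, then $e^{\pi\sigma/\sqrt{8\eps}}\beta_\eps\to C_3D_\infty$ in probability, and $v(\eps)\sim\frac\pi8\Eb[\beta_\eps]$;
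\item if $\psi'(1)>0$, then $e^{\pi\sigma/\sqrt{2\theta\eps}}\beta_\eps$ converges in law to a finite non-zero solution of \eqref{FP}, and $\Eb[\beta_\eps]\sim C_4\exp(-\pi\sigma\sqrt{\theta/(2\eps)})$.
\end{enumerate}
\end{theo}

\begin{remark}[On the slow regimes]
The form $\eps^{-3/2}e^{-c/\sqrt\eps}$ is the one predicted in physics for the diffusion constant at the Anderson transition on the Bethe lattice \cite{Zir,Efe}. The closest rigorous result that we know is due to R.~Poudevigne-Auboiron and P.~Wildemann \cite{PW}: the expected time spent at the root by the near-critical vertex-reinforced jump process on a regular tree lies between $e^{c/\sqrt\eps}$ and $e^{C/\sqrt\eps}$. Similar singularities are known for the survival probability of killed branching random walks \cite{GHS} and of killed branching Brownian motion \cite{BBS}.
\end{remark}

Our last theorem links the response to the force with the return times studied in \cite{Hu,Kag}. For $\lambda\ge0$, let
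\[
\beta_{\eps,\lambda}:=1-\E^{\En}_\eps\big[e^{-\lambda(T+1)};\,T<\infty\big],\qquad m=m(\eps,\lambda):=\Eb[\beta_{\eps,\lambda}].
\]
Set $\Phi(m):=\mathfrak c\,m^{\kappa\wedge2}$ if $\kappa\ne2$, and $\Phi(m):=\mathfrak c\,m^2\log(1/m)$ if $\kappa=2$.

\begin{theo}\label{Th3}
Suppose that Assumptions \ref{A1}, \ref{A2} and \ref{A3} hold and that $\psi'(1)<0$. As $(\eps,\lambda)\to(0,0)$ in $[0,\infty)^2\setminus\{(0,0)\}$, we have $m\to0$, $\beta_{\eps,\lambda}/m\to W$ in $L^1(\Pb)$, and
\[
\eps m+2\lambda\sim\Phi(m).
\]
\end{theo}

\noindent For $\eps=0$ and $\kappa<2$, it follows that the quenched Laplace transform of the $n$-th return time to $\varnothing^*$, divided by $n^\kappa$, tends in probability to $\exp(-W(2\lambda/\mathfrak c)^{1/\kappa})$. Thus $\mathfrak c$ is also the constant in the stable limit of \cite[Theorem~1.2]{Kag}. Eliminating $\Phi$ gives a form of the Einstein relation which remains true when the diffusivity vanishes.

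\begin{coro}\label{Coro}
Under the hypotheses of Theorem \ref{Th3}, for every $\kappa\in(1,\infty]$,
\[
2v(\eps)\sim1-\E_0\big[e^{-\eps v(\eps)T}\big]\qquad\text{as }\eps\downarrow0.
\]
\end{coro}

\subsection{Almost harmonic functions}

The slow regimes rest on an analytic statement, which we apply once to the law of $\beta_\eps$ and once to a function that determines the speed. In this subsection, Assumptions \ref{A1}--\ref{A3} hold and $\psi'(1)\ge0$. Throughout the paper, $c,c',C$ are positive constants which may change from line to line and are uniform in small $\eps$.

Near $\theta$ we can write $\psi(s)/s=\chi(s)^2$, where $\chi$ is analytic, real on the real axis, and $\chi'(\theta)=\sigma/\sqrt{2\theta}$. Then $s_\eps=\theta_\eps+\ii\omega:=\chi^{-1}(\ii\sqrt\eps)$ is a power series in $\ii\sqrt\eps$ with real coefficients. Hence, for some real $\theta'$,
\begin{equation}\label{Root}
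\psi(s_\eps)+\eps s_\eps=0,\qquad\theta_\eps=\theta+\theta'\eps+O(\eps^2),\qquad\omega=\frac{\sqrt{2\theta\eps}}\sigma\big(1+O(\eps)\big).
\end{equation}
Let $\mathcal M$ be the set of non-decreasing $f:(0,\infty)\to(0,\infty)$ such that $f(t)/t^2$ is non-increasing, and put
\[
\Delta_\eps f(t):=\Eb\Big[\sum_if(e^\eps A_it)\Big]-f(t).
\]
Let $a=a_\eps=e^{-L}$ tend to $0$ with $\eps$. A limit \emph{in the bulk} is a limit as $\eps\to0$, $t\to\infty$ and $at\to0$.

\begin{prop}\label{Prop}
\begin{enumerate}
\item Let $f=f_\eps\in\mathcal M$ satisfy $\Delta_\eps f(t)/f(t)\to0$ in the bulk. Then $f(zt)/f(t)\to z^\theta$ in the bulk, locally uniformly in $z>0$. For every $\delta>0$ there is $C$ such that, for small $\eps$,
\begin{equation}\label{Potter}
C^{-1}(t'/t)^{\theta-\delta}\le f(t')/f(t)\le C(t'/t)^{\theta+\delta},\qquad1\le t\le t'\le1/a.
\end{equation}
\item Let $f=f_\eps\in\mathcal M$ satisfy
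\begin{equation}\label{Hyp}
\Delta_\eps f\ge0,\qquad\sup f\le Cf(1/a),\qquad\Delta_\eps f(t)\le Cf(t)\big(t^{-c}+(at)^c\big)\ \text{ on }[1,1/a].\tag{H}
\end{equation}
Put $w(x):=e^{-\theta_\eps x}f(e^x)$, $r(x):=e^{-\theta_\eps x}\Delta_\eps f(e^x)$ and $M:=\int_{L/2}^\infty r(x)\,dx$. Then
\begin{equation}\label{Loc}
r(x)\le Cw(0)e^{-c'x}\ \text{ on }[0,L/2],\qquad r(x)\le Cw(L)e^{-c'|x-L|}\ \text{ on }[L/2,\infty).
\end{equation}
Moreover $w(L)\le CM$, $\sup_{[0,L]}w\le CM/\omega$, $\limsup_{\eps\to0}\omega L\le\pi$, and
\begin{equation}\label{Sine}
w(x)\sim\frac{2M}{\sigma^2\omega}\sin y\qquad\text{if }\eps\to0,\ x\to\infty\text{ and }\omega(L-x)\to y\in(0,\pi).
\end{equation}
\item Let $f\in\mathcal M$ be fixed, with $\Delta_0f\ge0$. Suppose that $f(t)\le Ct^{\theta+c}$ for $t\le1$ and $\Delta_0f(t)\le Ct^{-c}f(t)$ for $t\ge1$. Then $J(f):=\int_0^\infty\Delta_0f(t)\,t^{-\theta-1}dt$ belongs to $(0,\infty)$, and
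\[
f(t)\sim2\sigma^{-2}J(f)\,t^\theta\log t\qquad\text{as }t\to\infty.
\]
\end{enumerate}
\end{prop}

\noindent The compactness argument for (i) is adapted from R.~Durrett and T.~Liggett \cite{DL}. The idea of matching a sine profile, produced by two complex roots, with two boundary layers comes from the physics literature \cite{Zir,Efe,BD}.

\section{Proofs of the main results}

We first express the speed through $\beta_\eps$ and an eigenfunction $h$ of a linear operator. We then find the scale of $\beta_\eps$ in the slow regimes. The theorems are deduced in Section~\ref{SecProofs}, and Proposition~\ref{Prop} is proved in Section~\ref{SecProp}.

\subsection{Preliminary results}

\begin{Fact}\label{Known}
Under Assumptions \ref{A1}--\ref{A3}:
\begin{enumerate}
\item (Biggins \cite{Big}) If $\psi'(1)<0$, the additive martingale converges in $L^1$, and $W=\sum_iA_iW_i$.
\item (Kesten's theorem, see Goldie \cite[Theorem 4.1]{Gol}) If $\psi'(1)<0$ and $\kappa\le2$, then $\Pb(\Pi>t)\sim\frac{\mathfrak k}{\kappa-1}t^{1-\kappa}$ as $t\to\infty$, where $\mathfrak k:=\Eb[\Pi^{\kappa-1}-(\Pi-1)^{\kappa-1}]/\psi'(\kappa)\in(0,\infty)$.
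\item (\cite{DL,Liu,ABM}) If $\psi'(1)\ge0$, any two finite non-zero solutions of \eqref{FP} have the same law up to a multiplicative constant.
\item (Biggins and Kyprianou \cite{BK}) If $\psi'(1)=0$, then $D_\infty$ is such a solution. Moreover $D_\infty=\sum_{|x|=k}e^{-V(x)}D_\infty(x)$, where $D_\infty(x)$ is computed in the subtree of $x$.
\end{enumerate}
\end{Fact}

\noindent If $Z\in[0,\infty]$ solves \eqref{FP}, then $\Pb(Z=0)$ and $\Pb(Z<\infty)$ are fixed points of the generating function of $N$. Both therefore belong to $\{q,1\}$.

We write $\beta$ for $\beta_{\eps,\lambda}$. The same quantity for the subtree of $x$ is $\beta(x)$, and for the subtree of the $i$-th child of the root it is $\beta_i$. Let
\[
\rho_t(y):=\frac y{1+ty},\qquad\rho:=\rho_1,\qquad B:=e^\eps\sum_iA_i\beta_i,\qquad R_i:=e^\eps\sum_{j\ne i}A_j\beta_j.
\]
Decomposing the path into excursions from $\varnothing$ gives $1-\beta=e^{-2\lambda}/(1+B)$, as in \cite{Hu}. That is,
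\begin{equation}\label{Rec}
\beta=\rho(B)+\frac\eta{1+B},\qquad\eta:=1-e^{-2\lambda}.
\end{equation}
It follows that $\beta\to0$ in probability as $(\eps,\lambda)\to(0,0)$. Indeed, a limit in law $\beta'$ is distributed as $\rho(B')$, where $B'=\sum_iA_i\beta_i'$. Then $\Eb[\rho(B')^\theta]=\Eb[\sum_i(A_i\beta_i')^\theta]\ge\Eb[(B')^\theta]$, which forces $B'=0$.

In the rest of this subsection, $\lambda=0$ and $\eps>0$. Thus $\beta=\rho(B)$ and, by transience, $\Pb(\beta=0)=q$.

\bigskip
\noindent\textbf{A formula for the speed}

\smallskip
\noindent For $b\ge0$ and $f$ bounded on $[0,1]$, let
\[
Kf(b):=e^\eps\,\Eb\Big[\sum_iA_i\frac{f(\rho(B_i(b)))}{1+B_i(b)}\Big],\qquad B_i(b):=e^\eps A_ib+R_i.
\]
Let $\mathcal C$ be the set of non-increasing $f:[0,\infty)\to(0,\infty)$ such that $bf(b)$ is non-decreasing.

\begin{lemm}\label{Speed}
If $e^\eps\gamma<1$, there exists $h=h_\eps\in\mathcal C$ such that $h(0)=1$, $Kh=h$ and
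\begin{equation}\label{SpeedEq}
\frac{2v(\eps)}{1+v(\eps)}=\frac{\Eb[\beta h(\beta)]}{\Eb[h(\beta)]}.
\end{equation}
\end{lemm}

\begin{proof}
As in \cite{LPP,BHOZ}, we begin with regeneration levels. Let $\Xi_0:=1$, and let $\Xi_k$ be the number of jumps from generation $k-1$ to generation $k$ before $T$. Let $\tau_k$ be the hitting time of generation $k$.

The event $\{\Xi_k=1,T=\infty\}$ occurs exactly when $\tau_k<T$ and the walk never leaves the subtree of $X_{\tau_k}$ after $\tau_k$. Under $\P_\eps$, given the path up to $\tau_k$, this subtree is a copy of $\En$. Hence, under $\P_\eps(\cdot\,|\,T=\infty)$, the sequence $(\Xi_k)$ regenerates at its visits to $1$, and it is at $1$ at time $k$ with probability $\P_\eps(\tau_k<T)\ge\Eb[\beta]$. The cycles thus have finite mean length. By the renewal--reward theorem, $n^{-1}\sum_{k<n}\Xi_k$ converges almost surely and in expectation to a constant $\bar\Xi\in[1,\infty]$.

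If $\Xi_k=1$, then $\tau_k=\sum_{j=1}^k(2\Xi_j-1)$. If $k<k'$ are consecutive regeneration levels, then $k\le|X_n|<k'$ for $\tau_k\le n<\tau_{k'}$. Therefore
\begin{equation}\label{Xi}
|X_n|/n\longrightarrow v(\eps)=1/(2\bar\Xi-1).
\end{equation}
The same limit holds for the unconditioned walk on almost every infinite tree, by considering the path after its last visit to $\varnothing^*$.

During an excursion into the subtree of $y$, the expected number of jumps from $y$ to $y^*$ is $1-\beta(y)$. The expected number of jumps from $y$ to $y^i$ is therefore $e^\eps A_{y^i}(1-\beta(y))$. Thus
\[
\E^{\En}_\eps[\Xi_k]=\sum_{|x|=k}\prod_{j=1}^ke^\eps A_{x_j}\big(1-\beta(x_{j-1})\big).
\]
Conditioning on the subtree of $x_1$ and using induction on $k$, we get
\begin{equation}\label{Iter}
\Eb\big[f(\beta)\,\E^{\En}_\eps[\Xi_k]\big]=\Eb[K^kf(\beta)].
\end{equation}
In the same way, $\Eb[\beta Kf(\beta)]=\Eb[B(1-\beta)f(\beta)]=\Eb[\beta f(\beta)]$.

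We now construct $h$. The operator $K$ preserves $\mathcal C$, because with $g(b):=bf(b)$ we have
\begin{equation}\label{Kg}
b\,Kf(b)=\Eb\Big[\sum_i\frac{e^\eps A_ib}{B_i(b)}\,g\big(\rho(B_i(b))\big)\Big].
\end{equation}
Let $f_k:=K^k1$ and $\delta>0$. Since $bf_k(b)\ge(b\wedge\delta)f_k(\delta)$ and $\Eb[\beta f_k(\beta)]=\Eb[\beta]$, the sequence $(f_k(\delta))_k$ is bounded. Also,
\[
f_{k+1}(0)\le e^\eps\,\Eb\Big[\sum_iA_i\un_{\{\rho(R_i)<\delta\}}\Big]f_k(0)+e^\eps\Eb[\Lambda]f_k(\delta).
\]
The coefficient of $f_k(0)$ tends to $e^\eps\gamma<1$ as $\delta\to0$, so $\sup_kf_k(0)<\infty$. By Helly's theorem, the averages $n^{-1}\sum_{k<n}f_k$ converge pointwise along a subsequence. Their limit $h$ satisfies $Kh=h$ and $\Eb[\beta h(\beta)]=\Eb[\beta]>0$. It inherits both monotonicity properties, so it is positive and belongs to $\mathcal C$.

It remains to discard the paths with $T<\infty$. From $x$, the walk reaches $\varnothing^*$ with probability $\prod_{j=0}^{|x|}(1-\beta(x_j))$. Let $\iota(b):=b$ and $\tilde Kf:=K((1-\iota)f)$. The proof of \eqref{Iter} gives $\E_\eps[\Xi_k;T<\infty]\le\Eb[\tilde K^k1(\beta)]$. On $[0,1]$,
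\[
h-\tilde Kh=K(\iota h)\ge h(1)\,\Eb\Big[\sum_i\frac{A_iR_i}{(1+e^\eps A_i+R_i)^2}\Big]>0.
\]
So $\tilde Kh\le(1-\delta')h$ on $[0,1]$ for some $\delta'>0$, and $\tilde K^k1\le\tilde K^kh/h(1)\to0$ uniformly there. Together with \eqref{Iter}, this yields $\bar\Xi\,\Eb[\beta]=\Eb[h(\beta)]$. Now \eqref{SpeedEq} follows from \eqref{Xi}, and we divide $h$ by $h(0)$.
\end{proof}

\noindent Equations \eqref{Xi} and \eqref{Iter} hold for every $\gamma$. From any vertex of $\T$, the probability of avoiding $\varnothing^*$ is at least $\beta$. Hence
\[
\E_\eps[\Xi_k;T=\infty]\ge\Eb[K^k\iota(\beta)]\ge qK^k\iota(0)\ge q(e^\eps\gamma)^{k-1}K\iota(0).
\]
If $q>0$ and $\gamma\ge1$, this tends to infinity, which proves the claim in Remark~\ref{RemGamma}.

\begin{lemm}\label{LimH}
Let $\gamma<1$. Suppose that $a=a_\eps\to0$ and that $\beta/a$ converges in law to a finite non-zero solution $Z$ of \eqref{FP}. Put $R_i^Z:=\sum_{j\ne i}A_jZ_j$. Every sequence $\eps\to0$ has a subsequence along which $h(az)\to H(z)$ locally uniformly on $[0,\infty)$, where $H\in\mathcal C$ is continuous, $H(0)=1$, and
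\begin{equation}\label{EqH}
H(z)=\Eb\Big[\sum_iA_iH(A_iz+R_i^Z)\Big],\qquad z\ge0.
\end{equation}
If $\psi(1)=0$ and $Z$ is unbounded, then $H\equiv1$. If $\psi'(1)<0$ and $Z=W$, then $H(W)=1$ almost surely.
\end{lemm}

\begin{proof}
Take a pointwise limit $H$ by Helly's theorem. Since $H$ is non-increasing and $zH(z)$ is non-decreasing, $H$ is continuous on $(0,\infty)$ and the convergence is locally uniform there. Skorokhod's representation and dominated convergence in $Kh=h$ give \eqref{EqH} for $z>0$. At $z=0$, they give
\[
1\le\gamma+\Gamma,\qquad\Gamma:=\Eb\Big[\sum_iA_iH(R_i^Z)\un_{\{R_i^Z>0\}}\Big].
\]
Letting $z\downarrow0$ in \eqref{EqH} gives $(1-\gamma)H(0+)=\Gamma$. Hence $H(0+)=1$, and the first assertion follows.

Suppose $\psi(1)=0$. As $H\le1$, the equality $H(z)=1$ implies that almost surely $H(A_iz+R_i^Z)=1$ for all $i$. If $Z$ is unbounded, taking $z=0$ shows that $H\equiv1$. If $Z=W$ is bounded, comparing essential suprema in \eqref{FP} gives $\Lambda\le1$, hence $\Lambda=1$ and $W=1$ almost surely. If $z_0:=\sup\{z:H(z)=1\}$ is finite, it then satisfies $A_iz_0+1-A_i\le z_0$. So $z_0\ge1$.
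\end{proof}

\bigskip
\noindent\textbf{The escape probability in the slow regimes}

\smallskip
\noindent Until the end of this subsection, $\psi'(1)\ge0$. We shall twice use the following maximum principle.

\begin{lemm}\label{Max}
Let $U_1,U_2$ be positive continuous solutions on $[0,\infty)$ of $U(t)=\Eb[\sum_i\alpha_iU(\xi_i(t))]$. Here $\alpha_i>0$ and $\xi_i(t)\ge0$ are random, and $\Pb(\exists i:\xi_i(t)>t)>0$ for every $t$. If $U_1/U_2$ has a limit in $(0,\infty)$ at infinity, then it is constant.
\end{lemm}

\begin{proof}
If $\sup U_1/U_2$ exceeds the limit, it is attained at a largest point $t_0$. By the equation, it is almost surely attained at all the points $\xi_i(t_0)$, a contradiction. The same applies to $U_2/U_1$.
\end{proof}

For $k=1,2$, let
\[
u_k(t):=\Eb[\rho(t\beta)^k],\qquad\tilde u_k(t):=\Eb[\rho(tB)^k],\qquad Q_k(t):=\Eb\Big[\sum_iu_k(e^\eps A_it)\Big]-\tilde u_k(t).
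\]
Then $u_k\in\mathcal M$, $u_1^2\le u_2\le u_1$, and $\Delta_\eps u_k=Q_k+(\tilde u_k-u_k)$. We define $a=e^{-L}$ and $p$ by
\[
u_1(1/a)=(1-q)/2,\qquad p:=\Eb[\beta^2].
\]
Note that $a\to0$, since $\beta\to0$ in probability, and that $p/4\le u_2(1)\le p$.

\begin{lemm}\label{Scale}
The variable $\beta/a$ converges in law to the finite solution $Z$ of \eqref{FP} with $\Eb[\rho(Z)]=(1-q)/2$. This solution is unbounded. The family $u_1$ satisfies \eqref{Hyp}. Moreover,
\begin{gather}
|Q_k|\le Cu_1^2,\qquad u_1(t)^2/u_2(t)\to0\ \text{ as }\eps\to0\text{ and }at\to0,\label{Quad}\\
\Eb[B^2]\le Cp,\qquad\Eb[\beta^\alpha]\le C_\alpha a^\alpha\ \ (0<\alpha<\theta),\qquad\Eb[\beta^\alpha]\le C_\alpha p\ \ (\alpha>\theta).\label{Mom}
\end{gather}
\end{lemm}

\begin{proof}
Since $\beta/a=\rho_a(B/a)$, any limit in law $Z\in[0,\infty]$ solves \eqref{FP}. The normalisation $\Eb[\rho(Z)]=(1-q)/2$ excludes both $\Pb(Z=0)=1$ and $\Pb(Z<\infty)=q$. Fact~\ref{Known}(iii) then identifies the limit. We have $\Eb[Z^2]\ge e^{\psi(2)}\Eb[Z^2]$ and $\psi(2)>0$, so $\Eb[Z^2]=\infty$.

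The function $\rho^k$ vanishes at $0$ and is bounded, as are its first two derivatives. Hence $|\rho(x+y)^k-\rho(x)^k-\rho(y)^k|\le C\rho(x)\rho(y)$. By induction and subadditivity of $\rho$,
\[
\Big|\rho\Big(\sum_iz_i\Big)^k-\sum_i\rho(z_i)^k\Big|\le C\sum_{i\ne j}\rho(z_i)\rho(z_j).
\]
Since $u_1(zt)\le(1\vee z)u_1(t)$, we get $|Q_k|\le C\Eb[(N+\Lambda)^2]u_1^2$. In particular $\tilde u_2\le Cu_2$. Dividing by $t^2$ and letting $t\to0$ gives $\Eb[B^2]\le Cp$. Next, $B-\beta=B\beta$ implies
\begin{equation}\label{Edge}
0\le\tilde u_k(t)-u_k(t)\le k\,t^{-1}\Eb[\rho(tB)\rho(t\beta)]\le Cu_2(t)/t.
\end{equation}

For every $n$, the Cauchy--Schwarz inequality gives $u_1(t)\le nat+(u_2(t)\Pb(\beta>na))^{1/2}$. By Fatou's lemma, $u_2(t)/(at)^2=\Eb[\rho_{at}(\beta/a)^2]$ tends to $\Eb[Z^2]=\infty$ when $\eps\to0$ and $at\to0$. Since $\beta/a$ is tight, \eqref{Quad} follows by letting $n\to\infty$.

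By \eqref{Quad} and \eqref{Edge}, Proposition~\ref{Prop}(i) applies to $u_2$. For $b\in[a,1]$ we use $\Pb(\beta>b)\le4u_2(1/b)$, and for $b<a$ we use $1\le Cu_2(1/a)$. With \eqref{Potter}, this gives, for each $\delta\in(0,\theta)$,
\[
\Pb(\beta>b)\le C\min\big\{(a/b)^{\theta-\delta},\;p\,b^{-\theta-\delta}\big\},\qquad0<b\le1.
\]
This proves \eqref{Mom}. Finally, $Q_1\ge0$ by subadditivity, so $0\le\Delta_\eps u_1(t)\le Cu_1(t)(u_1(t)+1/t)$. As $\rho(z)\le z^\alpha$ for $0<\alpha\le1$, we also have
\begin{equation}\label{Small}
u_1(t)\le C_\alpha(at)^\alpha\qquad(0<\alpha<\theta).
\end{equation}
Hence $u_1$ satisfies \eqref{Hyp}.
\end{proof}

Lemma~\ref{Scale} describes the typical values of $\beta$. The next lemma describes its rare values of order one.

\begin{lemm}\label{Rare}
The probability measures $\mu_\eps(db):=p^{-1}b^2\,\Pb(\beta\in db)$ converge weakly to a probability $\mu$ on $(0,1)$. For each $\alpha<2-\theta$, the integral $\int(b^{-\alpha}+(1-b)^{-2})\,\mu_\eps(db)$ stays bounded.
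\end{lemm}

\begin{proof}
The bound is \eqref{Mom}. It shows that any limit point $\mu$ is carried by $(0,1)$. Put $U(t):=\int(1+tb)^{-2}\mu(db)$, so that $u_2(t)/p\to u_*(t):=t^2U(t)$ along the corresponding subsequence. For fixed $t$, \eqref{Quad} gives $Q_2(t)/p\to0$. Since $\rho_t(\beta)=\rho_{t+1}(B)$, we have $u_2(t)/t^2=\tilde u_2(t+1)/(t+1)^2$. In the limit,
\[
U(t)=\Eb\Big[\sum_iA_i^2\,U\big(A_i(t+1)\big)\Big],\qquad t\ge0.
\]
Also $0\le\Delta_0u_*(t)\le Cu_*(t)/t$ by \eqref{Edge}. By Proposition~\ref{Prop}(iii), $U(t)$ is equivalent to a positive multiple of $t^{\theta-2}\log t$. Since $\psi'(\theta)=0$ and $\sigma>0$, some $A_i$ exceeds $1$ with positive probability. Lemma~\ref{Max} and $U(0)=1$ now show that $U$ does not depend on the limit point. The Taylor coefficients of $U$ at $0$ determine the moments of $\mu$, so $\mu$ is unique.
\end{proof}

We now match the two descriptions by evaluating a Mellin transform at the complex root $s_\eps$. Let
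\[
u_Z(t):=\Eb[\rho(tZ)],\qquad I(s):=\int_0^\infty\Delta_0u_Z(t)\,t^{-s-1}dt.
\]
Let $\phi:=\pi$ if $\theta<1$, and $\phi:=\pi/2$ if $\theta=1$.

\begin{lemm}\label{Quant}
We have $I(\theta)\in(0,\infty)$, and there is $\ell\in\mathbb R$ such that $L=\phi/\omega+\ell+o(1)$. If $\theta<1$, then $p/a^\theta$ has a limit in $(0,\infty)$.
\end{lemm}

\begin{proof}
For $0<\operatorname{Re}s<2$, define the analytic functions
\[
I_\eps(s):=\int_0^\infty Q_1(t/a)\,t^{-s-1}dt,\qquad G_\eps(s):=\frac{\Eb[B^s-\beta^s]}p=\int b^{s-2}\big((1-b)^{-s}-1\big)\mu_\eps(db).
\]
Consider the disc $|s-\theta|\le\theta/2$. We have $Q_1(t/a)\to\Delta_0u_Z(t)$, which is positive by strict subadditivity of $\rho$. By \eqref{Quad} and \eqref{Small}, $Q_1(t/a)\le C\min(1,t^{7\theta/4})$. So $I_\eps\to I$ uniformly on the disc, and $I(\theta)\in(0,\infty)$. On the same disc, the integrand of $G_\eps$ is bounded in modulus by $C(b^{\theta/2-1}+(1-b)^{-3/2})$. By Lemma~\ref{Rare}, $G_\eps$ converges boundedly, hence uniformly near $\theta$, to an analytic function $G$ with $G(\theta)>0$.

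For $0<\operatorname{Re}s<1$ we have $\int_0^\infty\rho(tb)t^{-s-1}dt=\pi b^s/\sin(\pi s)$. Therefore
\[
\frac{\sin(\pi s)}\pi\,a^sI_\eps(s)=e^{\psi(s)+\eps s}\,\Eb[\beta^s]-\Eb[B^s],
\]
where $e^{\psi(s)}$ stands for $\Eb[\sum_iA_i^s]$. The identity extends analytically to $0<\operatorname{Re}s<2$. At $s=s_\eps$ it becomes
\begin{equation}\label{Match}
e^{-\ii\omega L}\,\sin(\pi s_\eps)\,\frac{I_\eps(s_\eps)}{G_\eps(s_\eps)}=-\pi p\,a^{-\theta_\eps}.
\end{equation}

We compare arguments in \eqref{Match}. The functions $\log(I_\eps/G_\eps)$ are real on the real axis and converge uniformly near $\theta$. Their imaginary part at $s_\eps$ is thus $\omega(\log(I/G))'(\theta)+o(\omega)$. By \eqref{Root}, the argument of $\sin(\pi s_\eps)$ is
\[
\pi\omega\cot(\pi\theta)+o(\omega)\quad\text{if }\theta<1,\qquad-\frac\pi2-\frac{\theta'\sigma^2}2\,\omega+o(\omega)\quad\text{if }\theta=1.
\]
The right-hand side of \eqref{Match} is negative. Hence, for some $\ell\in\mathbb R$,
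\[
\omega\big(L-\ell+o(1)\big)\in\phi+2\pi\mathbb Z.
\]
Since $L>0$ and $\limsup\omega L\le\pi$, by Proposition~\ref{Prop}(ii) applied to $u_1$, the left-hand side equals $\phi$ for small $\eps$. In particular $(\theta_\eps-\theta)L\to0$. Taking moduli in \eqref{Match} gives the last assertion.
\end{proof}

\begin{lemm}\label{HypH}
If $\gamma<1$, the family $f(t):=t\,h(at)$ belongs to $\mathcal M$ and satisfies \eqref{Hyp}.
\end{lemm}

\begin{proof}
Let $g(b):=bh(b)$, so that $f(t)=g(at)/a$. Since $h\in\mathcal C$, we have $f\in\mathcal M$. By \eqref{Kg}, $\sup g\le\Eb[N]g(1)$. The two monotonicity properties give, for $x>0$ and $R\ge0$,
\[
\frac x{x+R}\cdot\frac{g(x)}{1+x}\le\frac x{x+R}\,g\big(\rho(x+R)\big)\le g(x).
\]
With $b_i:=e^\eps A_ib$, equation \eqref{Kg} therefore implies
\begin{equation}\label{Defect}
0\le\Delta_\eps g(b)\le\Eb\Big[\sum_ig(b_i)\big(\rho(R_i/b_i)+\rho(b_i)\big)\Big].
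\end{equation}
We have $g(b_i)\le C(1\vee A_i)g(b)$, and $R_i/a$ is tight. By dominated convergence, $\Delta_\eps f/f\to0$ in the bulk. So \eqref{Potter} gives
\[
g(b')\le C(b'/b)^{\theta/2}g(b)\qquad\text{for }a\le b'\le b\le1.
\]
By Lemma~\ref{LimH}, $c\le h\le1$ on $[0,a]$, so this bound extends to all $0<b'\le b\le1$. Hence, for $b\le1$,
\[
g(b_i)\rho(R_i/b_i)\le g(b_i)(R_i/b_i)^{\theta/2}\le C(1\vee A_i)\,g(b)\,(R_i/b)^{\theta/2}.
\]
By \eqref{Mom}, the mean of $R_i^{\theta/2}$ given the first generation is at most $C(N+\Lambda)a^{\theta/2}$. Also $g(b_i)\rho(b_i)\le C(1\vee A_i)^2g(b)\,b$. Inserting these bounds in \eqref{Defect}, we obtain $\Delta_\eps g(b)\le Cg(b)((a/b)^{\theta/2}+b)$ for $b\le1$. This is the last condition in \eqref{Hyp}.
\end{proof}

\subsection{Proofs of Theorems \ref{Th1} to \ref{Th3} and Corollary \ref{Coro}}\label{SecProofs}

\begin{proof}[Proof of Theorem \ref{Th3}]
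We saw after \eqref{Rec} that $\beta\to0$ in probability, so $m\to0$.

\medskip
\noindent\textbf{Convergence of $\beta/m$.}
Fix $\alpha\in(1,\kappa\wedge2)$, so that $\psi(\alpha)<0$. We have $B^\alpha\le\sum_i(e^\eps A_i\beta_i)^\alpha+\sum_ie^\eps A_i\beta_iR_i^{\alpha-1}$. Conditional independence and Jensen's inequality give
\[
\Eb[B^\alpha]\le e^{\alpha\eps}\big(e^{\psi(\alpha)}\Eb[\beta^\alpha]+\Eb[\Lambda^\alpha]m^\alpha\big).
\]
Since $\eta\le\beta\le B+\eta$, it follows that $\|\beta\|_\alpha+\|B\|_\alpha\le Cm$. By \eqref{Rec}, $B-\beta=(B^2-\eta)/(1+B)$, and this variable has mean $(e^\eps-1)m\ge0$. As $\Eb[B^2/(1+B)]\le\Eb[B^\alpha]=o(m)$, we get $\eta=o(m)$ and then $\|B-\beta\|_1=o(m)$. By iteration, for each fixed $k$,
\[
\Big\|\beta-\sum_{|x|=k}e^{-V(x)}\beta(x)\Big\|_1=o(m).
\]
The von Bahr--Esseen inequality, applied given the first $k$ generations, yields
\[
\Eb\Big[\Big|\sum_{|x|=k}e^{-V(x)}\big(\beta(x)/m-1\big)\Big|^\alpha\Big]\le Ce^{k\psi(\alpha)}.
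\]
Letting $k\to\infty$ and using Fact~\ref{Known}(i), we obtain $\beta/m\to W$ in $L^1$.

\medskip
\noindent\textbf{An exact identity.}
Take $\Pi$, $\hat A$ and $\En$ independent. Then $\hat A\Pi$ is distributed as $\Pi-1$. We have $\rho_t(Ay)=A\rho_{At}(y)$ and $\rho_t=\rho_{t-1}\circ\rho$, so
\[
\Eb\Big[\sum_i\rho_\Pi(e^\eps A_i\beta_i)\Big]=\Eb[\rho_{\Pi-1}(e^\eps\beta)],\qquad\Eb[\rho_\Pi(B)]=\Eb[\rho_{\Pi-1}(\rho(B))].
\]
Subtracting and using \eqref{Rec}, we find
\begin{equation}\label{Exact}
\Eb\bigg[\frac{(e^\eps-1)\beta+\eta/(1+B)}{(1+(\Pi-1)e^\eps\beta)(1+(\Pi-1)\rho(B))}\bigg]=m\,\Eb[d(m\Pi)].
\end{equation}
Here, with $y_i:=e^\eps A_i\beta_i/m$ and $y:=\sum_iy_i$,
\[
d(z):=\Eb\Big[\sum_i\rho_z(y_i)-\rho_z(y)\Big]=\Eb\Big[\sum_i\frac{z\,y_i(y-y_i)}{(1+zy_i)(1+zy)}\Big].
\]
The denominator in \eqref{Exact} is at least $1$ and tends to $1$ in probability, and $\beta/m$ is uniformly integrable. So the left-hand side of \eqref{Exact} is equivalent to $\eps m+2\lambda$. It remains to prove that $\Eb[d(m\Pi)]\sim\Phi(m)/m$. By conditional independence and Jensen's inequality,
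\begin{equation}\label{Boundd}
0\le d(z)\le e^{2\eps}\,\Eb[\Lambda\min(1,z\Lambda)]\le e^{2\eps}.
\end{equation}

\medskip
\noindent\textbf{The case $\kappa\ge2$.}
We have $d(z)\le e^{2\eps}c_1z$, and Fatou's lemma gives $d(z)/z\to c_1$ as $(z,\eps,\lambda)\to0$. If $\kappa>2$, then $\Eb[\Pi]=1/(1-e^{\psi(2)})$, and $\Eb[d(m\Pi)]\sim\mathfrak c\,m$ by dominated convergence. If $\kappa=2$, Fact~\ref{Known}(ii) gives, for each $\delta>0$,
\[
\Pb(m\Pi>\delta)=O(m),\qquad\Eb[\Pi;\,m\Pi\le\delta]\sim\frac{\log(1/m)}{\psi'(2)}.
\]
Letting $\delta\to0$, we get $\Eb[d(m\Pi)]\sim\mathfrak c\,m\log(1/m)$.

\medskip
\noindent\textbf{The case $\kappa<2$.}
Since $\rho_z$ is $1$-Lipschitz, $d$ converges uniformly to the bounded continuous function $d_0(z):=\Eb[\sum_i\rho_z(A_iW_i)-\rho_z(W)]$. By Fact~\ref{Known}(ii),
\[
m^{1-\kappa}\,\Eb[d(m\Pi);\,m\Pi>\delta]\longrightarrow\mathfrak k\int_\delta^\infty d_0(z)z^{-\kappa}dz.
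\]
The same fact gives $\Eb[\min(x,z\Pi)]\le Cz^{\kappa-1}x^{2-\kappa}$ for all $x,z>0$. With \eqref{Boundd}, we get
\[
m^{1-\kappa}\,\Eb[d(m\Pi);\,m\Pi\le\delta]\le C\,\Eb\big[\Lambda^\kappa\min(1,\delta\Lambda)^{2-\kappa}\big],
\]
which tends to $0$ with $\delta$. So $m^{1-\kappa}\Eb[d(m\Pi)]$ is bounded and converges to $\mathfrak k\int_0^\infty d_0(z)z^{-\kappa}dz>0$. This limit equals $\mathfrak c$ by Tonelli's theorem, because $W=\sum_iA_iW_i$ and
\[
\int_0^\infty\big(x-\rho_z(x)\big)z^{-\kappa}dz=\frac{\pi x^\kappa}{\sin(\pi(\kappa-1))}.\qedhere
\]
\end{proof}

\begin{proof}[Proofs of Theorem \ref{Th1} and Theorem \ref{Th2}]
Here $\lambda=0$.

\medskip
\noindent\textbf{The case $\psi'(1)<0$.}
By Theorem~\ref{Th3}, we can apply Lemma~\ref{LimH} with $a=m$ and $Z=W$. It shows that $h(\beta)\to1$ in probability. Since $h\le1$ and $\beta/m$ is uniformly integrable, \eqref{SpeedEq} gives $v(\eps)\sim m/2$. This proves Theorem~\ref{Th2}(i). Solving $\eps m\sim\Phi(m)$ gives Theorem~\ref{Th1}(i)--(iii).

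\medskip
In the two remaining cases, \eqref{Root} and Lemma~\ref{Quant} give
\begin{equation}\label{Valuea}
\omega L\to\phi,\qquad a^{\theta_\eps}\sim a^\theta,\qquad a\sim e^{-\ell}\exp\Big(-\frac{\phi\,\sigma}{\sqrt{2\theta\eps}}\Big).
\end{equation}
We apply Proposition~\ref{Prop}(ii) to $u_1$ and, when $\gamma<1$, to $f(t)=th(at)$. The associated objects carry the subscripts $u$ and $f$. Since $w_u(L)\le a^{\theta_\eps}$ and $\Delta_\eps u_1(t/a)\to\Delta_0u_Z(t)$, the bound \eqref{Loc} and dominated convergence give
\begin{equation}\label{Mu}
M_u\sim I(\theta)\,a^\theta.
\end{equation}

\medskip
\noindent\textbf{The case $\psi'(1)=0$.}
By Fact~\ref{Known}, $Z$ is distributed as $c_*D_\infty$ for some $c_*>0$. For fixed $k$, iterating $\beta=\rho(B)$ shows that $\beta/a-\sum_{|x|=k}e^{-V(x)}\beta(x)/a\to0$ in probability. Hence $\beta/a$ converges in law to $c_*D_\infty$ jointly with the first $k$ generations. As $k$ is arbitrary, $(\beta/a,D_\infty)$ converges in law to $(c_*D_\infty,D_\infty)$. So $\beta/a\to c_*D_\infty$ in probability. With \eqref{Valuea}, this is the first part of Theorem~\ref{Th2}(ii).

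We have $p\le\Eb[B\beta]=\Eb[B-\beta]=(e^\eps-1)m$ and $m-tp\le u_1(t)/t\le m$. Thus $w_u(x)\sim m$ for fixed $x$. By Lemma~\ref{LimH}, $w_f(x)\to1$ for fixed $x$, and $\Eb[h(\beta)]\to1$. The statements on $w_u$ and $w_f$ remain true if $x\to\infty$ slowly enough. We may then apply \eqref{Sine} with $y=\pi/2$, which gives
\begin{equation}\label{Norm}
m\sim\frac{2M_u}{\sigma^2\omega}\sim\frac{2I(1)\,a}{\sigma^2\omega},\qquad\frac{2M_f}{\sigma^2\omega}\to1.
\end{equation}
Let $\hat\Pb:=(\beta/m)\Pb$ and $Y:=\omega\log(1/\beta)$. Using \eqref{Sine} again, we find that, locally uniformly in $y\in(0,\pi/2)$,
\[
\hat\Eb\Big[\frac1{1+e^{(y-Y)/\omega}}\Big]=\frac{u_1(e^{y/\omega})}{m\,e^{y/\omega}}\to\cos y,\qquad h(e^{-y/\omega})\to\sin y.
\]
The first limit shows that the law of $Y$ under $\hat\Pb$ converges to the probability $\sin y\,dy$ on $(0,\pi/2)$. Since $h\le1$, the second gives
\[
\frac{\Eb[\beta h(\beta)]}m=\hat\Eb\big[h(e^{-Y/\omega})\big]\to\int_0^{\pi/2}\sin^2y\,dy=\frac\pi4.
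\]
By \eqref{SpeedEq}, $v(\eps)\sim\pi m/8$, which completes Theorem~\ref{Th2}(ii). Theorem~\ref{Th1}(iv) follows from \eqref{Norm}, \eqref{Valuea} and \eqref{Root}.

\medskip
\noindent\textbf{The case $\psi'(1)>0$.}
Now $\theta<1$, so Lemma~\ref{Rare} gives $m/p=\int b^{-1}\mu_\eps(db)\to\int b^{-1}\mu(db)\in(0,\infty)$. Theorem~\ref{Th2}(iii) follows from Lemmas \ref{Scale} and \ref{Quant} and from \eqref{Valuea}.

Assume $\gamma<1$. Let $H$ be a limit given by Lemma~\ref{LimH}, and put $F(t):=tH(t)$. Passing to the limit in Lemma~\ref{HypH}, we see that $F$ satisfies the hypotheses of Proposition~\ref{Prop}(iii). The ratio of two such limits therefore converges at infinity to a positive number. As $Z$ is unbounded, Lemma~\ref{Max} applies to \eqref{EqH} and shows that $H$ is unique. In particular,
\begin{equation}\label{Den}
\Eb[h(\beta)]\to\Eb[H(Z)]>0.
\end{equation}

We next compute $M_f$. The function $f$ is bounded and $f(t)\le t$, so $w_f$ is integrable on $\mathbb R$. By \eqref{Root},
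\[
\int_{\mathbb R}e^{-\ii\omega x}r_f(x)\,dx=\big(e^{\psi(s_\eps)+\eps s_\eps}-1\big)\int_{\mathbb R}e^{-\ii\omega x}w_f(x)\,dx=0.
\]
For $x\le0$ we have $r_f(x)\le Ce^{(1-\theta_\eps)x}$. Together with \eqref{Loc}, this shows that the part $x<L/2$ of the first integral tends to $J(F)$. By \eqref{Loc} and $w_f(L)\le CM_f$, the part $x\ge L/2$ equals $e^{-\ii\omega L}M_f(1+O(\omega))$. Hence $M_f\to J(F)\in(0,\infty)$.

It remains to estimate $\Eb[g(\beta)]$, where $g(b)=bh(b)$. For $t>0$, consider the probability $\rho(z)\Pb(t\beta\in dz)/u_1(t)$ on $[0,\infty]$. For each $x>0$, the integral of the continuous function $z\mapsto\rho(xz)/\rho(z)$ against it is $u_1(xt)/u_1(t)$, which tends to $x^\theta$ in the bulk. By uniqueness for Stieltjes transforms, this probability converges in the bulk to $\pi^{-1}\sin(\pi\theta)\rho(z)z^{-1-\theta}dz$. By Proposition~\ref{Prop}(i) applied to $f$, we also have $g(z/t)/g(1/t)\to z^\theta$ locally uniformly. Hence, as $j\to\infty$ and $L-j\to\infty$,
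\[
g_j:=\Eb\big[g(\beta);\,e^{-j-1}<\beta\le e^{-j}\big]\sim\frac{\sin(\pi\theta)}\pi\,g(e^{-j})\,u_1(e^j).
\]
For every $j$, we have $g_j\le Cg(e^{-j})u_1(e^j)$ and
\[
g(e^{-j})\,u_1(e^j)=a^{1-\theta_\eps}\,w_f(L-j)\,w_u(j).
\]
By Proposition~\ref{Prop}(ii) and \eqref{Mu}, this product is at most $Ca\omega^{-2}$ for $0\le j\le L$. It is equivalent to $4I(\theta)J(F)\sigma^{-4}a\omega^{-2}\sin^2y$ when $\omega j\to y\in(0,\pi)$. The event $\{\beta\le a\}$ contributes at most $a$ to $\Eb[g(\beta)]$. Summing over $0\le j\le L$, and using dominated convergence and $\int_0^\pi\sin^2y\,dy=\pi/2$, we get
\[
\Eb[\beta h(\beta)]\sim\frac{2I(\theta)J(F)\sin(\pi\theta)}{\sigma^4}\,\frac a{\omega^3}.
\]
Theorem~\ref{Th1}(v) now follows from \eqref{SpeedEq}, \eqref{Den}, \eqref{Valuea} and \eqref{Root}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Coro}]
Let $\lambda:=\eps v(\eps)$. By Theorems \ref{Th2}(i) and \ref{Th3},
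\[
\Phi(m(0,\lambda))\sim2\lambda\sim\eps\,m(\eps,0)\sim\Phi(m(\eps,0)).
\]
Since $\Phi$ is regularly varying at $0$ with positive index, $m(0,\lambda)\sim m(\eps,0)\sim2v(\eps)$. Replacing $T+1$ by $T$ changes $m(0,\lambda)$ by at most $\lambda=o(v(\eps))$.
\end{proof}

\section{Proof of Proposition \ref{Prop}}\label{SecProp}

Every $f\in\mathcal M$ satisfies
\begin{equation}\label{Dom}
1\wedge z^2\le f(zt)/f(t)\le1\vee z^2.
\end{equation}
The functions $z\mapsto f(zt)/f(t)$ therefore form a relatively compact family for locally uniform convergence. Since $\Eb[\sum_i(1\vee A_i^2)]<\infty$, we may also pass to the limit inside $\Delta_\eps$.

\begin{proof}[Proof of (i)]
Any limit $f_*$ of $z\mapsto f(zt)/f(t)$ in the bulk satisfies $\Delta_0f_*=0$ and $f_*(1)=1$. The function $x\mapsto e^{-\theta x}f_*(e^x)$ is then positive, continuous, and harmonic for the random walk with step law $\nu_0:=\Eb[\sum_iA_i^\theta\delta_{\log A_i}]$. This walk is centred, has variance $\sigma^2$ and is non-arithmetic, so it visits every open interval infinitely often. By martingale convergence, the harmonic function is constant. Thus $f_*(z)=z^\theta$.

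Consequently, for each $\delta>0$ there is $n$ such that $|\log(f(et)/f(t))-\theta|\le\delta$ whenever $\eps\le1/n$ and $n\le t\le1/(na)$. We sum this bound along a geometric progression and use \eqref{Dom} on the remaining intervals, whose endpoints have bounded ratio. This gives \eqref{Potter}.
\end{proof}

\begin{proof}[Proof of (ii)]
Condition \eqref{Hyp} implies the hypothesis of (i). So, with $c$ as in \eqref{Hyp},
\begin{equation}\label{Slow}
w(y)\le Ce^{c|y-x|/2}\,w(x),\qquad x,y\in[0,L].
\end{equation}
By \eqref{Hyp}, $r(y)\le Cw(y)e^{-c\min(y,L-y)}$ on $[0,L]$, and $r(y)\le Cw(L)e^{-\theta_\eps(y-L)}$ for $y\ge L$. This proves \eqref{Loc}.

Any limit $f_*$ of $t\mapsto f(t/a)/f(1/a)$ is bounded and non-decreasing. Hence $\Delta_0f_*(t)\to(\Eb[N]-1)f_*(\infty)>0$ as $t\to\infty$. By Fatou's lemma, $\liminf M/w(L)>0$, that is, $w(L)\le CM$.

\medskip
\noindent\textbf{An integral identity.}
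Let $\nu_\eps:=\Eb[\sum_i(e^\eps A_i)^{\theta_\eps}\delta_{\eps+\log A_i}]$ and $S(z):=\sin(\omega z)/\omega$. Then
\[
r(y)=\int w(y+\zeta)\,\nu_\eps(d\zeta)-w(y).
\]
By \eqref{Root}, $\int e^{\pm\ii\omega\zeta}\nu_\eps(d\zeta)=1$, so $\int S(z-\zeta)\,\nu_\eps(d\zeta)=S(z)$. For each $\zeta\in\mathbb R$, a change of variables gives
\[
\int_x^\infty S(y-x)w(y+\zeta)\,dy=\int_x^\infty S(y-x-\zeta)w(y)\,dy+\int_0^\zeta S(\zeta-z)w(x+z)\,dz.
\]
We integrate against $\nu_\eps$. Fubini's theorem applies because $f$ is bounded, and we obtain
\begin{equation}\label{Green}
\int_x^\infty S(y-x)\,r(y)\,dy=\bar w(x):=\int\nu_\eps(d\zeta)\int_0^\zeta S(\zeta-z)\,w(x+z)\,dz.
\end{equation}

\medskip
\noindent\textbf{The sine profile.}
Let $\eps\to0$, $x\to\infty$ and $L-x\to\infty$. By (i), $w(x+z)/w(x)\to1$ locally uniformly in $z$. By \eqref{Dom} and $|S(z)|\le|z|$,
\[
e^{\theta_\eps\zeta}\,\Big|\int_0^\zeta S(\zeta-z)\frac{w(x+z)}{w(x)}\,dz\Big|\le C(1\vee e^{2\zeta}).
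\]
Dominated convergence under $\Pb$ therefore gives
\begin{equation}\label{Average}
\frac{\bar w(x)}{w(x)}\to\int\frac{\zeta^2}2\,\nu_0(d\zeta)=\frac{\sigma^2}2.
\end{equation}
We split the left-hand side of \eqref{Green} at $L/2$. By \eqref{Slow}, the part $y\le L/2$ is bounded in absolute value by
\[
Cw(x)\int_x^\infty(y-x)\,e^{c(y-x)/2}e^{-cy}\,dy\le Ce^{-cx}w(x)=o(w(x)).
\]
The other part is $\int_{L/2}^\infty S((y-x)^+)\,r(y)\,dy$. The function $y\mapsto S((y-x)^+)$ is $1$-Lipschitz, so by \eqref{Loc} this part equals $MS(L-x)+O(w(L))$. Altogether,
\begin{equation}\label{Profile}
\Big(\frac{\sigma^2}2+o(1)\Big)w(x)=M\Big(\frac{\sin(\omega(L-x))}\omega+O(1)\Big).
\end{equation}
This proves \eqref{Sine}. It also gives $w\le CM/\omega$ on $[n,L-n]$ for some fixed $n$, and \eqref{Slow} extends this bound to $[0,L]$.

Finally, suppose that $\omega L\ge\pi+2\delta$ along a sequence $\eps\to0$, for some $\delta\in(0,\pi)$. For $x=L-(\pi+\delta)/\omega$, the right-hand side of \eqref{Profile} would eventually be negative, while $w>0$. Hence $\limsup\omega L\le\pi$.
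\end{proof}

\begin{proof}[Proof of (iii)]
Define $w$, $r$ and $\bar w$ as above, with $\eps=0$, $\theta_0=\theta$ and $S(z)=z$. The proof of (i) applies with $\eps=a=0$. So \eqref{Slow} holds on $[0,\infty)$, and \eqref{Average} holds as $x\to\infty$. It follows that $0\le r(x)\le Ce^{-c'|x|}$ on $\mathbb R$, and $J(f)=\int r$ is finite.

Since $w$ decays exponentially at $-\infty$ and $\nu_0$ is centred, the computation leading to \eqref{Green} can be carried out on $(-\infty,x]$. It gives
\[
\int_{-\infty}^x(x-y)\,r(y)\,dy=\bar w(x).
\]
Here $\bar w>0$, so $J(f)>0$. As $x\to\infty$, the left-hand side is $J(f)x+O(1)$, and the right-hand side is equivalent to $\sigma^2w(x)/2$. Hence $w(x)\sim2\sigma^{-2}J(f)\,x$, as claimed.
\end{proof}

\end{document}
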